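\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathrm M}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sc}{\mathbb S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
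\newcommand{\nul}{\operatorname{nul}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bwedge}{{\textstyle\bigwedge}}

\title[Schur functors of tautological subbundles]{Cohomologies of Schur functors of tautological subbundles of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eur computed the cohomologies of exterior powers of the tautological subbundle of a realization of a matroid. We extend his result, in every characteristic, to a Tutte polynomial formula for all cohomologies of a divided power tensored with an exterior power. In characteristic zero we determine, for all but $33$ partitions, whether the corresponding Schur functor of this bundle has cohomologies that depend only on the matroid. In degree at least $20$, this happens exactly for hooks, shapes with at most two columns, and the shapes $(a,2)$. As an application, we solve the analogous problem, with no exceptions, for log tangent bundles of wonderful compactifications.
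\end{abstract}

\maketitle

\section{Introduction}

Fix a finite set $E=\{1,\dots,n\}$, an algebraically closed field $\kk$, and an $r$-dimensional subspace $L\subseteq\kk^E$ with matroid $\M$. We write $\nul(\M)=n-r$ for the nullity of $\M$ and $\mathrm T_\M$ for its Tutte polynomial, and follow \cite{Oxl11} for matroid terminology. The torus $T=(\kk^*)^E$ acts on the permutohedral variety $X_E$ through the dense torus $\PP T=T/\kk^*$.

\begin{defn}[\cite{BEST23}]
The \emph{tautological subbundle} $\cS_L$ is the $T$-equivariant subbundle of $\cO_{X_E}^{\oplus E}$ with fiber $t^{-1}L$ at $\overline t\in\PP T$. The \emph{tautological quotient bundle} is $\cQ_L=\cO_{X_E}^{\oplus E}/\cS_L$.
\end{defn}

Eur asked how the cohomologies of these bundles depend on $\M$. His main results \cite[Theorems 1.2 and 1.3]{Eur23} say that $\bwedge^p\cS_L$, $\bwedge^p\cQ_L$, and $\Sym^p\cQ_L$ have no higher cohomology, and that $\M$ determines the dimensions of their spaces of sections. In characteristic zero the same is true for every Schur functor of $\cQ_L$ \cite{BF22}. The remaining family $\Sym^p\cS_L$ does have higher cohomology. This paper concerns that family and the other Schur functors of $\cS_L$.

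\smallskip
Our first result holds in every characteristic. Write $h^i=\dim H^i$, and let $D^a$ be the $a$-th divided power, which is isomorphic to $\Sym^a$ in characteristic zero.

\begin{thm}\label{thm:formula}
For formal variables $u,v,z$, we have
\[
\sum_{a,b,i\geq0}h^i\big(D^a\cS_L\otimes\bwedge^b\cS_L\big)\,u^{a+b}v^bz^i
=\sum_{F\subseteq E}\mathrm T_{\M/F}(1+v,0)\,z^{\nul(\M/F)}\Big(\frac u{1-u}\Big)^{|E\setminus F|}.
\]
\end{thm}

The terms with $a=0$ come from the $F$ whose complement consists of coloops, and they recover Eur's theorem for $\bwedge^b\cS_L$.

Call a functor $\Phi$ \emph{matroidal} if $h^i(\Phi(\cS_L))=h^i(\Phi(\cS_{L'}))$ for all $i$ whenever $L$ and $L'$ realize the same matroid over $\kk$, on any ground set. For a partition $\lambda$, let $\Sc^\lambda$ be the Schur functor, so that $\Sc^{(a)}=\Sym^a$. Our main theorem locates the boundary of matroid invariance.

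\begin{thm}\label{thm:main}
Suppose that $\operatorname{char}\kk=0$.
\begin{enumerate}
\item The functor $\Sc^\lambda$ is matroidal if $\lambda$ is a hook, has at most two columns, is of the form $(a,2)$, or has size at most $6$.
\item The functor $\Sc^\lambda$ is not matroidal if $\lambda$ contains one of
\[
(3,2,2),\quad(3,3,1),\quad(4,4),\quad(17,3),\quad\text{or}\quad(a,2,1^{10-a})\text{ with }3\leq a\leq9.
\]
\end{enumerate}
In particular, when $|\lambda|\geq20$, the functor $\Sc^\lambda$ is matroidal if and only if $\lambda$ is a hook, has at most two columns, or is of the form $(a,2)$.
\end{thm}

The two-column case is due to Berget and Fink \cite{BF24}. The theorem decides all but $33$ partitions. Those are listed in Question~\ref{ques:left}, and we do not settle them. The following consequences have no exceptions.

\begin{cor}\label{cor:products}
\leavevmode
\begin{enumerate}
\item The functors $\Sym^a$ are all matroidal if and only if $\operatorname{char}\kk=0$.
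\item In characteristic zero, the $d$-th tensor power is matroidal if and only if $d\leq6$.
\item In characteristic zero, all tensor products of $s$ symmetric powers and $t$ exterior powers are matroidal if and only if $s\leq1$ and $s+t\leq2$.
\end{enumerate}
\end{cor}

Part of the invariance survives for every $\lambda$. We grade cohomology by $T$-weights $\bw\in\ZZ^E$, with the convention that the constant section $\be_e$ of $\cO_{X_E}^{\oplus E}$ has weight $\be_e$. Write $|\bw|=\sum_ew_e$ and $\one=(1,\dots,1)$.

\begin{thm}\label{thm:range}
Suppose that $\operatorname{char}\kk=0$. All weights of $H^i(\Sc^\lambda\cS_L)$ are nonnegative. For $\bw\in\ZZ_{\geq0}^E$, let $q$ be the nullity of $\M/\{e:w_e=0\}$. Then
\[
H^i(\Sc^\lambda\cS_L)_\bw=0\quad\text{unless}\quad q\leq i\leq q+\max(0,|\lambda|-\lambda_1-1),
\]
and the dimension of $H^q(\Sc^\lambda\cS_L)_\bw$ is determined by $\M$.
\end{thm}

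Theorem~\ref{thm:formula} comes from a deletion-contraction property of the first higher direct image along the projection $f\colon X_E\to X_{E\setminus n}$. For $F\subseteq E$, let $L\backslash F$ be the image of $L$ in $\kk^{E\setminus F}$, let $L/F=L\cap\kk^{E\setminus F}$, and let $L|F=L\backslash(E\setminus F)$. Put $\cE_L^{a,b}=D^a\cS_L\otimes\bwedge^b\cS_L$, which is zero if $a$ or $b$ is negative. The symbol $\be_n^w$ denotes a shift of weights by $w\be_n$.

\begin{thm}\label{thm:delcont}
If $n$ is a loop, then $Rf_*\cE_L^{a,b}=\cE_{L/n}^{a,b}$. If $n$ is a coloop, then
\[
Rf_*\cE_L^{a,b}=\cE_{L/n}^{a,b}\oplus\bigoplus_{w\geq1}\big(\cE_{L/n}^{a-w,b}\oplus\cE_{L/n}^{a-w+1,b-1}\big)\be_n^w.
\]
If $n$ is neither, then $R^if_*\cE_L^{a,b}=0$ for $i>1$, and
\[
f_*\cE_L^{a,b}=\cE_{L/n}^{a,b},\qquad
R^1f_*\cE_L^{a,b}=\bigoplus_{w\geq1}\big(\cE_{L\backslash n}^{a-w,b}\big/\cE_{L/n}^{a-w,b}\big)\be_n^w.
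\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:formula}, assuming Theorem~\ref{thm:delcont}]
Every weight of $H^i(\cE_L^{a,b})$ is nonnegative by Theorem~\ref{thm:delcont}, and the action of the diagonal $\kk^*$ shows that it has sum $a+b$. Let $\bw$ be nonnegative with $|\bw|=a+b$, and let $F=\{e:w_e=0\}$. We claim that
\begin{equation}\label{eq:refined}
\dim H^i(\cE_L^{a,b})_\bw=\begin{cases}[v^b]\,\mathrm T_{\M/F}(1+v,0)&\text{if }i=\nul(\M/F),\\0&\text{otherwise.}\end{cases}
\end{equation}
Summing over $\bw$ then gives the theorem. Both sides of \eqref{eq:refined} vanish if $a$ or $b$ is negative, and the case $|E|=1$ is immediate. We proceed by induction on $|E|$.

If $F\neq\varnothing$, relabel so that $n\in F$ and apply the claim to $L/n$. Suppose that $F=\varnothing$. If $n$ is a loop or a coloop, the claim follows from $\mathrm T_\M(1+v,0)=0$ or $\mathrm T_\M(1+v,0)=(1+v)\mathrm T_{\M/n}(1+v,0)$, respectively. Otherwise, put $q=\nul(\M)$ and $a'=a-w_n$, and let $\bw'$ be the restriction of $\bw$ to $E\setminus n$. Then
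\[
H^i(\cE_L^{a,b})_\bw=H^{i-1}\big(\cE_{L\backslash n}^{a',b}/\cE_{L/n}^{a',b}\big)_{\bw'}.
\]
The nullities of $\M\backslash n$ and $\M/n$ are $q-1$ and $q$. By induction this group therefore vanishes for $i\neq q$, and there is an exact sequence
\[
0\to H^{q-1}(\cE_{L\backslash n}^{a',b})_{\bw'}\to H^q(\cE_L^{a,b})_\bw\to H^q(\cE_{L/n}^{a',b})_{\bw'}\to0.
\]
The recursion $\mathrm T_\M=\mathrm T_{\M\backslash n}+\mathrm T_{\M/n}$ completes the induction.
\end{proof}

For loopless $L$, the closure $W_L$ of $\PP L\cap\PP T$ in $X_E$ is the wonderful compactification with maximal building set \cite{dCP95}. Let $\cT_L=\cT_{W_L}(-\log\partial W_L)$ be its log tangent bundle, and let $\omega_L=\det\cT_L^\vee$ be its log canonical bundle. The cohomology of $\omega_L$ is determined by $\M$ \cite[Corollary 1.7]{Eur23}. We find all Schur functors to which this extends.

\begin{cor}\label{cor:wonderful}
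Suppose that $\operatorname{char}\kk=0$. The numbers $h^i(W_L,\omega_L\otimes\Sc^\mu\cT_L)$ are determined by $\M$ for all loopless $L$ if and only if $\mu=(2)$ or $\mu=(1^b)$ for some $b\geq0$.
\end{cor}

\subsection*{Previous works}
Berget and Fink \cite[Section 5]{BF22} pointed out that the higher cohomologies of Schur functors of the subbundle were unknown, and that they govern the syzygies of matrix orbit closures. They later treated a product of two exterior powers over $\mathbb C$ \cite{BF24}. We use both papers.

Pushing forward along $f$ is Eur's method. Liu \cite{Liu25} noted that the fiberwise computation in \cite{Eur23} must be supplemented by global maps, and proved that $\bwedge^a\cS_L\otimes\bwedge^b\cQ_L$ has no higher cohomology in any characteristic. The case $\mu=(1^b)$ of Corollary~\ref{cor:wonderful} concerns logarithmic forms and was known; see \cite{Liu25} and the references there. Eur, Fink, and Larson \cite{EFL25} proved vanishing theorems for line bundles on $W_L$.

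The idea that singular realization spaces show up in the cohomology of $\cQ_L|_{W_L}$ is attributed to Larson in \cite{Liu25}; see also \cite[Example 5.3]{EFL25}. Our example for $(a,2,1^{10-a})$ combines this idea with a matroid found by Corey and Luber \cite{CL23}. Our example for $(3,2,2)$ uses the logarithmic bundles of Dolgachev and Kapranov \cite{DK93}.

\subsection*{Organization}
Section~\ref{sec:perm} collects facts on permutohedral varieties and factors $f$ through a $\PP^1$-bundle. Section~\ref{sec:positive} proves the positive results. Section~\ref{sec:wonderful} compares cohomology on $X_E$ with cohomology on $W_L$. Section~\ref{sec:negative} constructs the examples and deduces the corollaries. Section~\ref{sec:questions} lists what remains open.

\section{Permutohedral varieties}\label{sec:perm}

Our reference for toric geometry is \cite{CLS11}. The rays of the fan of $X_E$ are indexed by the nonempty proper subsets $F\subset E$, and its cones by chains of such subsets. Equivalently, the orbit closures $Z_{\mathscr F}$ are indexed by ordered set partitions $\mathscr F=(F_1,\dots,F_\ell)$ of $E$. Put
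\[
L_j=L|(F_1\cup\dots\cup F_j)/(F_1\cup\dots\cup F_{j-1})\quad\text{and}\quad L_{\mathscr F}=L_1\oplus\dots\oplus L_\ell.
\]
By \cite[Propositions 3.6 and 5.3]{BEST23}, we have
\begin{equation}\label{eq:strata}
Z_{\mathscr F}\simeq X_{F_1}\times\dots\times X_{F_\ell}\quad\text{and}\quad\cS_L|_{Z_{\mathscr F}}=\cS_{L_1}\boxplus\dots\boxplus\cS_{L_\ell}.
\end{equation}

Let $\cE$ be a $T$-equivariant vector bundle with fiber $N$ at the identity, and fix a weight $\bw$ compatible with the action of the diagonal $\kk^*$ on $\cE$. Each element of $N$ extends uniquely to a section of weight $\bw$ over $\PP T$. Let $N_F\subseteq N$ consist of the elements whose section is regular along the divisor of $F$. By \cite[Section 4.1]{Kly90}, the space $H^k(\cE)_\bw$ is the $k$-th cohomology of the complex
\begin{equation}\label{eq:klyachko}
C^k=\bigoplus_{\varnothing\subsetneq F_1\subsetneq\dots\subsetneq F_k\subsetneq E}N/(N_{F_1}+\dots+N_{F_k}),
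\end{equation}
whose differentials are alternating sums of quotient maps. Serre duality gives
\begin{equation}\label{eq:top}
H^{n-1}(\cE)_\bw\simeq N\Big/\sum_FN_F,
\end{equation}
because the dual space consists of the sections of $\cE^\vee$ of weight $-\bw$ that vanish on every boundary divisor.

Suppose that $\cE$ is associated to $\cS_L$ by a homogeneous representation $N$ of $\mathrm{GL}(L)$. Choose a complement $C$ of $L/F$ in $L$, and grade $N$ by putting $C$ in degree $1$ and $L/F$ in degree $0$. Let $t$ have coordinates $s$ on $F$ and $1$ elsewhere. As $s\to0$, bases of $t^{-1}(L/F)$ and $s\,t^{-1}C$ converge to a basis of $L/F\oplus L|F$. Hence
\begin{equation}\label{eq:NF}
N_F\text{ is the part of $N$ of degree at most }\textstyle\sum_{e\in F}w_e.
\end{equation}

\smallskip
We turn to the map $f$, assuming $n\geq2$. It is flat and its fibers are chains of rational curves \cite[Corollary 2.4]{Eur23}, so $Rf_*\cO=\cO$, also after any base change. If $n$ is a loop or a coloop, then the pair $(\cS_L,\cQ_L)$ is
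\begin{equation}\label{eq:loop}
(f^*\cS_{L/n},\ f^*\cQ_{L/n}\oplus\cO\be_n)\quad\text{or}\quad(f^*\cS_{L/n}\oplus\cO\be_n,\ f^*\cQ_{L/n}),
\end{equation}
respectively.

Suppose that $n$ is neither. Then $\cN=\cS_{L\backslash n}/\cS_{L/n}$ is a line bundle on $X_{E\setminus n}$. Let $\pi\colon P\to X_{E\setminus n}$ be the bundle of lines in $\cN\oplus\cO\be_n$, with universal sequence
\[
0\to\cL_\cS\to\pi^*\cN\oplus\cO\be_n\to\cL_\cQ\to0.
\]
Let $\overline\cS$ be the preimage of $\cL_\cS$ in $\pi^*\cS_{L\backslash n}\oplus\cO\be_n$, and let $\overline\cQ=\cO_P^{\oplus E}/\overline\cS$.

\begin{lem}\label{lem:P}
There is a $T$-equivariant map $g\colon X_E\to P$ with $f=\pi g$ such that $g^*\overline\cS=\cS_L$, $g^*\overline\cQ=\cQ_L$, and $Rg_*\cO=\cO$.
\end{lem}

\begin{proof}
The inclusions of subbundles $f^*\cS_{L/n}\subset\cS_L\subset f^*\cS_{L\backslash n}\oplus\cO\be_n$ hold over $\PP T$, hence everywhere, and they define $g$. Choose $u\in\kk^{E\setminus n}$ with $u+\be_n\in L$. Over the identity of $X_{E\setminus n}$, the map $g$ sends $t_n$ to the line spanned by $u+t_n^{-1}\be_n$. Thus $g$ is a proper birational toric morphism of smooth toric varieties, and $Rg_*\cO=\cO$ by \cite[Theorem 9.2.5]{CLS11}.
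\end{proof}

By a \emph{tensor bundle} $\cE_L$ we mean a tensor product of divided, symmetric, and exterior powers of $\cS_L$ and $\cQ_L$. In characteristic zero we also allow Schur functors. Every weight of its cohomology satisfies $|\bw|=\deg\cE_L$, the total degree of the functors used.

\begin{lem}\label{lem:weights}
Let $\cE_L$ be a tensor bundle and let $e\in E$.
\begin{enumerate}
\item The space $H^i(\cE_L)_\bw$ is zero if $w_e<0$, and is isomorphic to $H^i(\cE_{L/e})_\bw$ if $w_e=0$.
\item Suppose that $\cE_L=\bwedge^j\cQ_L\otimes\bwedge^{b_1}\cS_L\otimes\dots\otimes\bwedge^{b_m}\cS_L$ and $H^i(\cE_L)_\bw\neq0$. Then $w_e\leq\max(1,m)$. If $e$ is not a coloop, then $w_e\leq\max(1,m-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The case $|E|=1$ is trivial, with $X_\varnothing$ a point. Take $e=n\geq2$. For a loop or a coloop, use \eqref{eq:loop}. Otherwise, Lemma~\ref{lem:P} lets us work with the corresponding bundle $\overline\cE$ on $P$.

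Locally on $X_{E\setminus n}$, and equivariantly for the last factor of $T$, we have $\overline\cS=\pi^*\cS_{L/n}\oplus\cL_\cS$ and $\overline\cQ=\pi^*\cQ_{L\backslash n}\oplus\cL_\cQ$. So $\overline\cE$ is locally a sum of line bundles $\cL_\cS^k\otimes\cL_\cQ^l$ with $k,l\geq0$. On $\PP^1$, the weights of such a line bundle are $k,\dots,l$ in $H^0$ and $l+1,\dots,k-1$ in $H^1$. This proves (2), where $k\leq m$ and $l\leq1$.

It also shows that no weight is negative, and that weight zero occurs only for $k=0$, where it is the image of $\cN^l$ in $\pi_*\cL_\cQ^l$. Hence the global maps $\pi^*\cS_{L/n}\to\overline\cS$ and $\pi^*\cQ_{L/n}\to\overline\cQ$ identify $\cE_{L/n}$ with the weight zero part of $R\pi_*\overline\cE$. This proves (1).
\end{proof}

\section{Proof of Theorems~\ref{thm:delcont}, \ref{thm:range}, and \ref{thm:main}(1)}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:delcont}]
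Loops and coloops are handled by \eqref{eq:loop}. In the remaining case we compute on $P$. Let $u$ be a local section of $\cS_{L\backslash n}$ that generates $\cN$, and let $s$ be the fiber coordinate of the line spanned by $u+s\be_n$. The open sets $P_0=\{s\neq\infty\}$ and $P_\infty=\{s\neq0\}$ do not depend on $u$, and are affine over $X_{E\setminus n}$. The function $s$ has weight $-1$ for the last factor of $T$.

On $P_0$, projection identifies $\overline\cS$ with $\pi^*\cS_{L\backslash n}$. So the sections of $D^a\overline\cS\otimes\bwedge^b\overline\cS$ of weight $w$ on $P_0\cap P_\infty$ form the sheaf
\[
\cE_{L\backslash n}^{a,b}\otimes\cN^{-w}\be_n^w,\quad\text{locally }s^{-w}\cE_{L\backslash n}^{a,b}.
\]
All of them extend to $P_0$ if $w\leq0$, and only zero does if $w>0$. On $P_\infty$, the bundle $\overline\cS$ is generated by $\cS_{L/n}$ and $s^{-1}(u+s\be_n)$. Hence the sections that extend to $P_\infty$ are those in $s^{-w}\mathcal G_w$, where $\mathcal G_w\subseteq\cE_{L\backslash n}^{a,b}$ is the subbundle of elements of degree at most $w$ in $u$.

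The \v Cech complex of this cover shows that $f_*\cE_L^{a,b}=\mathcal G_0=\cE_{L/n}^{a,b}$ and
\[
R^1f_*\cE_L^{a,b}=\bigoplus_{w\geq1}\big(\cE_{L\backslash n}^{a,b}/\mathcal G_w\big)\otimes\cN^{-w}\be_n^w.
\]
Comultiplication gives a global map $D^a\cS_{L\backslash n}\to D^{a-w}\cS_{L\backslash n}\otimes\cN^w$. For $\alpha\in D^{a-k}\cS_{L/n}$, it sends $\alpha u^{(k)}$ to $\alpha u^{(k-w)}\otimes u^w$, which is read as zero when $k<w$. The exterior factor has degree at most one in $u$, so a monomial of degree greater than $w$ in $u$ has $k\geq w$. The map therefore induces an isomorphism
\[
\cE_{L\backslash n}^{a,b}/\mathcal G_w\simeq\big(\cE_{L\backslash n}^{a-w,b}/\cE_{L/n}^{a-w,b}\big)\otimes\cN^w.\qedhere
\]
\end{proof}

From now on $\operatorname{char}\kk=0$, except in the proof of Corollary~\ref{cor:products}(1). Let $V=L^\vee$, and let $v_e\in V$ be the $e$-th coordinate function. Let $Q=\kk^E/L$, and let $\xi_e\in Q$ be the image of $\be_e$. For $F\subseteq E$, write $V_F$ and $Q_F$ for the spans of the $v_e$ and of the $\xi_e$ with $e\in F$.

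\begin{thm}[{\cite[Theorem 5.1 and Proposition 5.2]{BF22}}]\label{thm:BF}
The bundles $(\cS_L^\vee)^{\otimes d}$ and $\cQ_L^{\otimes d}$ have no higher cohomology. Their spaces of global sections are quotients of $((\kk^E)^\vee)^{\otimes d}$ and $(\kk^E)^{\otimes d}$, respectively, by the natural maps.
\end{thm}

The cited results concern $\Sym((\cS^\vee)^{\oplus r})$ on the torus orbit closure $Y$ of $L$ in the Grassmannian. They say that it has no higher cohomology, and that its sections form the coordinate ring of a subvariety of the space of $r\times n$ matrices. The form above follows from the Cauchy formula, the fact that the toric map $X_E\to Y$ has derived pushforward $\cO_Y$ on the structure sheaf, and the Cremona involution, which exchanges $\cQ_L$ and $\cS_{L^\perp}^\vee$ \cite[Remark 1.4]{Eur23}.

\begin{lem}\label{lem:complex}
Let $\cE_L$ be a tensor bundle of degree $d$ in $\cS_L$, and let $\bw\geq0$.
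\begin{enumerate}
\item We have $H^i(\cE_L)=0$ for $i\geq\max(1,d)$.
\item If a transposition $(e\,e')$ preserves $L$ and $w_e=w_{e'}=0$, then it acts trivially on $H^i(\cE_L)_\bw$.
\item There is a subspace $L'\subseteq\kk^{E'}$ of nullity at most $\nul(\M)$, with $|E'|=|\bw|$, such that $H^i(\cE_L)_\bw$ is a quotient of $H^i(\cE_{L'})_\one$.
\end{enumerate}
\end{lem}

\begin{proof}
Our constructions commute with permutations of tensor factors, so we may take $\cE_L=\cS_L^{\otimes d}\otimes\cQ_L^{\otimes d'}$. This bundle is resolved by $(\cO^{\oplus E}\to\cQ_L)^{\otimes d}\otimes\cQ_L^{\otimes d'}$. By Theorem~\ref{thm:BF}, its cohomology is that of the complex $K(L)$ of global sections. For $0\leq j\leq d$, the $j$-th term is a sum of copies of
\[
(\kk^E)^{\otimes(d-j)}\otimes H^0(\cQ_L^{\otimes(j+d')}),
\]
each of which is a quotient of $(\kk^E)^{\otimes(d+d')}$. This gives (2). It also shows that the last differential is surjective when $d\geq1$, which gives (1).

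For (3), choose $\varphi\colon E'\to E$ with fibers of sizes $w_e$, and let $L'$ be the kernel of the map $\kk^{E'}\to Q$ sending $\be_{e'}$ to $\xi_{\varphi(e')}$. Evaluation at the identity identifies $H^0(\cQ_L^{\otimes k})_\bb$ with the span of the tensors $\xi_{e_1}\otimes\dots\otimes\xi_{e_k}$ with $\sum_j\be_{e_j}=\bb$. It follows that $\varphi$ identifies $K(L)_\bw$ with the coinvariants of $K(L')_\one$ under the group permuting each fiber of $\varphi$. Taking coinvariants is exact.
\end{proof}

Let $\sigma\in H^0(\cQ_L)$ be the image of the constant section $\one$. For a tensor bundle $\cE_L$, let $C(\cE_L)$ be the \v Cech double complex of
\[
\cE_L\xrightarrow{\sigma\wedge}\cQ_L\otimes\cE_L\xrightarrow{\sigma\wedge}\cdots\xrightarrow{\sigma\wedge}\det\cQ_L\otimes\cE_L
\]
for the cover by invariant affine charts. The weight spaces of weights $\bb\not\leq\bw$ span a subcomplex. Denote the quotient by $C(\cE_L)_{\leq\bw}$.

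\begin{lem}\label{lem:koszul}
Suppose that $a=|\bw|-\deg\cE_L\geq0$. Then $C(\cE_L)_{\leq\bw}$ computes $H^\bullet(\Sym^a\cS_L\otimes\cE_L)_\bw$. In particular, there is a spectral sequence
\[
E_1^{j,i}=\bigoplus_{\bb\leq\bw}H^i(\bwedge^j\cQ_L\otimes\cE_L)_\bb\ \Longrightarrow\ H^{i+j}(\Sym^a\cS_L\otimes\cE_L)_\bw.
\]
\end{lem}

\begin{proof}
The dual Koszul complex resolves $D^a\cS_L$ by the bundles $D^{a-j}\kk^E\otimes\bwedge^j\cQ_L$. In the basis of divided monomials, its differential is $\be^{(\mathbf c)}\otimes\eta\mapsto\sum_e\be^{(\mathbf c-\be_e)}\otimes\be_e\wedge\eta$. Tensor with $\cE_L$ and take \v Cech cochains of weight $\bw$. The map $\eta\mapsto\be^{(\bw-\bb)}\otimes\eta$, for $\eta$ of weight $\bb\leq\bw$, identifies the result with $C(\cE_L)_{\leq\bw}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Lemma~\ref{lem:weights}(1), the weights are nonnegative and we may assume that $\bw\geq\one$. Then $q=n-r$. Put $d=|\lambda|-\lambda_1$. The bundle $\Sc^\lambda\cS_L$ is a summand of $\Sym^{\lambda_1}\cS_L\otimes\cS_L^{\otimes d}$. In the spectral sequence for the latter, $E_1^{j,i}$ vanishes unless $j\leq q$ and $i\leq\max(0,d-1)$, by Lemma~\ref{lem:complex}(1). This proves the upper bound.

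By Serre duality, $H^i(\Sc^\lambda\cS_L)_\bw$ is dual to $H^{n-1-i}(\Sc^\lambda\cS_L^\vee(-\partial X_E))_{-\bw}$. Resolve $\cO(-\partial X_E)$ by the complex whose term in degree $\ell-1$ is the sum of the $\cO_{Z_{\mathscr F}}$ for $\mathscr F$ with $\ell$ blocks. By \eqref{eq:strata}, Theorem~\ref{thm:BF}, and the K\"unneth formula, the dual groups are the cohomology of a complex with terms $\bigoplus_{\mathscr F}U_{\mathscr F}$. Here $U_{\mathscr F}$ is the image of
\[
U=\Sc^\lambda((\kk^E)^\vee)_{-\bw}\longrightarrow\Sc^\lambda(L_{\mathscr F}^\vee),
\]
and the components of the differential are induced by $\pm\mathrm{id}_U$.

Every coordinate occurs in every monomial of weight $-\bw$. So $U_{\mathscr F}=0$ if $L_{\mathscr F}$ has a loop, and in particular if $\ell>r$. The complex thus lies in degrees at most $r-1$, which gives the lower bound $i\geq n-r$.

The set of $\mathscr F$ with $r$ blocks and $L_{\mathscr F}$ loopless depends only on $\M$. For such an $\mathscr F$, the space $L_{\mathscr F}$ is a $T$-translate of the span of the indicator vectors of the blocks. Since $U$ is a weight space, the kernel of $U\to U_{\mathscr F}$ does not depend on $L$. The cohomology in degree $r-1$ is the cokernel of $\bigoplus_{\mathscr F'}U\to\bigoplus_{\mathscr F}U_{\mathscr F}$, where $\mathscr F'$ has $r-1$ blocks. This map depends only on $\M$.
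\end{proof}

The next lemma is used for both parts of Theorem~\ref{thm:main}. When $r=3$, we call flats of rank one and two \emph{points} and \emph{lines}, and write $v_p$ for a generator of $V_p$. For $\mu=(3)$ or $(2,1)$, let $\Psi_\mu(L)$ be the space of families $(\psi_{p\ell})$ in $\Sc^\mu V$, indexed by incident points and lines, such that
\[
\psi_{p\ell}\in\begin{cases}v_p^2V_\ell&\text{if }\mu=(3),\\ v_p\otimes\det V_\ell&\text{if }\mu=(2,1),\end{cases}
\qquad\sum_\ell\psi_{p\ell}=0\text{ for each }p,\qquad\sum_p\psi_{p\ell}=0\text{ for each }\ell.
\]
In the second case we use $V_\ell\otimes\det V_\ell=\Sc^{(2,1)}V_\ell\subset\Sc^{(2,1)}V$.

\begin{lem}\label{lem:rank3}
If $r=3$, then $H^2(\det\cQ_L\otimes\Sc^\mu\cS_L)_\one$ is dual to $\Psi_\mu(L)$. If moreover $n\leq6$, it is zero.
\end{lem}

\begin{proof}
The group is the weight zero part of $H^2(\det\cS_L^\vee\otimes\Sc^\mu\cS_L)$. By \eqref{eq:NF}, the space $N_F$ is the part of $N\simeq\Sc^\mu L$ of degree at most $\rk F$. It depends only on the closure $\overline F$, and it equals $N$ if $\rk F$ is $0$ or $3$.

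In \eqref{eq:klyachko}, the chains that contain a non-flat span a subcomplex. Filter it first by the size of the largest non-flat $F$ in the chain, and then by the number of members other than $\overline F$. The differential of the associated graded complex inserts $\overline F$, which does not change the summand. So the subcomplex is acyclic. The quotient complex is
\[
N\to\bigoplus_pN/N_p\oplus\bigoplus_\ell N/N_\ell\to\bigoplus_{p\subset\ell}N/(N_p+N_\ell).
\]
The annihilator of $N_p+N_\ell$ is the space in which $\psi_{p\ell}$ is required to lie. This proves the first claim.

Suppose that $n\leq6$ and $\psi\neq0$, and call an incidence active if $\psi_{p\ell}\neq0$. The spaces attached to two points of a line meet in zero. So a line with an active incidence has at least three. Three such lines through a point would give seven points, so a point with an active incidence has exactly two. For $\mu=(2,1)$ this is impossible, since the spaces attached to two lines through a point meet in zero. For $\mu=(3)$ it forces $\psi_{p\ell}\in\kk v_p^3$. The cubes of up to four distinct points of a line are linearly independent, so a line with an active incidence has at least five points. Two such lines give nine points, a contradiction.
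\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For hooks, use \eqref{eq:refined} and induct on $b$ with the decomposition $\Sym^a\otimes\bwedge^b=\Sc^{(a,1^b)}\oplus\Sc^{(a+1,1^{b-1})}$.

For $\lambda=(a,2)$, Theorem~\ref{thm:range} says that each weight occurs only in degrees $q$ and $q+1$, and that $\M$ determines its multiplicity in degree $q$. The matroid also determines the equivariant $K$-class of $\cS_L$ \cite[Section 3.1]{BEST23}, and hence the Euler characteristic in each weight. So it determines the multiplicity in degree $q+1$.

For two columns, resolve $\bwedge^k(\cS_L^{\oplus2})$ by the bundles $\bwedge^{k-j}(\kk^E\oplus\kk^E)\otimes\Sym^j(\cQ_L^{\oplus2})$. By Theorem~\ref{thm:BF}, the numbers $h^i(\bwedge^a\cS_L\otimes\bwedge^b\cS_L)$ are the bigraded Betti numbers of $H^0(\Sym(\cQ_L^{\oplus2}))$. This is the coordinate ring of the affine Schubert variety of the pair $(L^\perp,L^\perp)$. If $L$ has no coloops, then \cite[Theorem B]{BF24} says that its Betti numbers equal those of an initial ideal determined by $\M$. That theorem is stated over $\mathbb C$, which suffices because $L$ is defined over a finitely generated field. Coloops split off by \eqref{eq:loop}. Now use $\bwedge^a\otimes\bwedge^b=\Sc^{(2^b,1^{a-b})}\oplus(\bwedge^{a+1}\otimes\bwedge^{b-1})$ for $a\geq b$.

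The remaining partitions of size at most $6$ are $\lambda=(3,\mu)$ with $\mu=(3)$ or $(2,1)$. Arguing as for $(a,2)$, it suffices to show that $H^{q+2}(\Sym^3\cS_L\otimes\Sc^\mu\cS_L)_\bw=0$ for $\bw\geq\one$ and $q=n-r$. By Lemmas~\ref{lem:koszul} and \ref{lem:complex}(1), only the groups $H^2(\bwedge^q\cQ_L\otimes\Sc^\mu\cS_L)_\bb$ with $|\bb|=q+3\leq6$ contribute. By Lemma~\ref{lem:complex}(3), each is a quotient of the weight $\one$ part for some $L'$ on $q+3$ elements with nullity at most $q$. If the nullity is smaller than $q$, then $\bwedge^q\cQ_{L'}=0$. Otherwise $\dim L'=3$, and Lemma~\ref{lem:rank3} applies.
\end{proof}

\section{Wonderful compactifications}\label{sec:wonderful}

In this section $L$ is loopless and $q=n-r$. By \cite[Theorems 7.10 and 8.8]{BEST23}, the variety $W_L$ is the zero scheme of the regular section $\sigma$, and there is an exact sequence
\[
0\to\cO_{W_L}\xrightarrow{\ \one\ }\cS_L|_{W_L}\to\cT_L\to0.
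\]
Any coordinate function splits it. Thus $\cS_L|_{W_L}\simeq\cO\oplus\cT_L$ and $\det\cQ_L|_{W_L}\simeq\omega_L$.

\begin{prop}\label{prop:compare}
Let $\lambda=(a,\mu)$ be a partition with first row $a$, and let $|\bw|=|\lambda|$. Suppose that $w_e\geq\max(1,\mu_1-1)$ for all $e$, and that $w_e\geq\mu_1$ for every coloop $e$. Then
\[
\dim H^{q+i}(X_E,\Sc^\lambda\cS_L)_\bw=h^i(W_L,\omega_L\otimes\Sc^\mu\cT_L)\quad\text{for all }i.
\]
\end{prop}

\begin{proof}
Let $\nu\subseteq\mu$. Then $\Sc^\nu$ is a summand of a tensor product of at most $\mu_1$ exterior powers. By Lemma~\ref{lem:weights}(2), the bundles $\bwedge^j\cQ_L\otimes\Sc^\nu\cS_L$ have no cohomology in weights $\bb\not\leq\bw$. So $C(\Sc^\nu\cS_L)\to C(\Sc^\nu\cS_L)_{\leq\bw}$ is a quasi-isomorphism. The Koszul complex of $\sigma$ has only one cohomology sheaf, namely $\omega_L$ in degree $q$. Lemma~\ref{lem:koszul} now gives
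\[
H^{q+i}(\Sym^{|\lambda|-|\nu|}\cS_L\otimes\Sc^\nu\cS_L)_\bw\simeq H^i(W_L,\omega_L\otimes\Sc^\nu(\cO\oplus\cT_L)).
\]
Combine this with the Jacobi--Trudi expansion along the first row and the inverse of the branching rule:
\[
\Sc^\lambda=\sum_j(-1)^j\Sym^{a+j}\otimes\Sc^{\mu/(1^j)},\qquad
\sum_j(-1)^j\Sc^{\mu/(1^j)}(\cO\oplus\cT_L)=\Sc^\mu\cT_L.
\]
By semisimplicity, these become isomorphisms of direct sums after the negative terms are moved across. So they may be applied to each cohomology group separately.
\end{proof}

Let $\rho\colon W_L\to\PP L$ be the blow-down map. The boundary divisors of $W_L$ are indexed by the nonempty proper flats $F$. The divisor of $F$ maps onto $\PP(L/F)$. Along it, the section $v_e$ of $\rho^*\cO(1)$ vanishes to order one if $e\in F$, and to order zero otherwise. Over the dense open set $\PP L\cap\PP T$, the kernel of
\begin{equation}\label{eq:QW}
\cO_{W_L}^{\oplus E}\to Q\otimes\rho^*\cO(1),\qquad\be_e\mapsto\xi_e\otimes v_e,
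\end{equation}
is $\cS_L$. Hence the image of \eqref{eq:QW} is $\cQ_L|_{W_L}$.

Let $\Gr_\M$ be the \emph{realization scheme} of $\M$. It is the locally closed subscheme of the Grassmannian where the Pl\"ucker coordinates of nonbases vanish and those of bases do not.

\begin{lem}\label{lem:tangent}
We have $h^1(\cT_L)=\dim\mathrm{Tan}_L\Gr_\M-n+c$, where $\mathrm{Tan}_L$ is the Zariski tangent space and $c$ is the number of connected components of $\M$.
\end{lem}

\begin{proof}
A section of $Q\otimes\rho^*\cO(1)$ is a linear map $\phi\colon L\to Q$. Membership in the locally free subsheaf $\cQ_L|_{W_L}$ can be tested in codimension one. So $\phi$ belongs to it exactly when $\phi(L/F)\subseteq Q_{E\setminus F}$ for all flats $F$. Since $L/F$ is spanned by the lines $L/H$ for hyperplanes $H\supseteq F$ of $\M$, it suffices to impose this for hyperplanes.

Now view $\phi$ as a tangent vector to the Grassmannian. The Pl\"ucker coordinate of a nonbasis $B$ has zero differential unless $B$ spans a hyperplane $H$. In that case the differential kills $\phi$ exactly when $\phi(L/H)\subseteq Q_{E\setminus B}$. The annihilator of $Q_{E\setminus B}$ is the space of linear relations among the $v_e$ with $e\in B$. As $B$ varies, these spaces span all relations supported on $H$. Hence $H^0(\cQ_L|_{W_L})=\mathrm{Tan}_L\Gr_\M$.

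Since $H^1(\cO_{W_L})=0$, the space $H^1(\cT_L)=H^1(\cS_L|_{W_L})$ is the cokernel of $\kk^E\to H^0(\cQ_L|_{W_L})$. The kernel of this map consists of the diagonal matrices preserving $L$, and has dimension $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(2) and the corollaries}\label{sec:negative}

The bundles $\cS_L$ fit into a vector bundle on $X_E\times\Gr_\M$. Indeed, on each toric chart, the ratios of the Pl\"ucker coordinates of $t^{-1}L$ to that of the greedy basis are regular. So the dimensions of cohomology groups of tensor bundles are upper semicontinuous in $L$. The same holds for their weight spaces, and for isotypic parts under a finite group that preserves every member of a family.

We say that such a dimension \emph{jumps} if it is not locally constant in some family of realizations of a fixed matroid. We say that a functor $\Phi$ jumps if some $h^i(\Phi(\cS_L))$ does. A functor that jumps is not matroidal. If one term of a finite sum of upper semicontinuous functions jumps, then so does the sum.

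By \eqref{eq:loop}, we have $H^i(\Sc^\lambda\cS_{L\oplus\kk})=H^i(\Sc^\lambda(\cS_L\oplus\cO))$. This has $H^i(\Sc^\nu\cS_L)$ as a summand whenever $\nu$ is $\lambda$ with a box removed. Hence, if $\Sc^\nu$ jumps and $\nu\subseteq\lambda$, then $\Sc^\lambda$ jumps. Theorem~\ref{thm:main}(2) therefore follows from the next three propositions.

\begin{prop}\label{prop:conic}
The functors $\Sc^{(3,3,1)}$, $\Sc^{(4,4)}$, and $\Sc^{(3,2,2)}$ jump.
\end{prop}

\begin{proof}
We use uniform matroids, whose realization schemes are irreducible. For $r=3$ we have $\Sc^{(3,3,1)}L=\Sym^2V\otimes(\det L)^3$ and $\Sc^{(4,4)}L=\Sym^4V\otimes(\det L)^4$. Take $\M=U_{3,7}$ and $\M=U_{3,8}$, respectively, and $\bw=\one$. By \eqref{eq:NF}, the space $N_{\{e\}}$ is $\kk v_e^2$ in the first case and $v_e^3V$ in the second. For $|F|=2$ all degrees are at least $4$, and for $|F|\geq3$ all degrees equal $n$, so $N_F=0$ in these cases. By \eqref{eq:top},
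\[
H^6(\Sc^{(3,3,1)}\cS_L)_\one\simeq\Sym^2V\Big/\sum_e\kk v_e^2,\qquad
H^7(\Sc^{(4,4)}\cS_L)_\one\simeq\Sym^4V\Big/\sum_ev_e^3V.
\]
These are dual to the space of conics through seven points of $\PP V$ and the space of quartics singular at eight points. Both are nonzero if the points lie on a smooth conic. Both vanish for general points. For the quartics, this is because a quartic singular at five general points contains the conic through them.

For $(3,2,2)$, take $\M=U_{4,7}$. At most three of the $v_e$ vanish at any point of $\PP L=\PP^3$, so \eqref{eq:QW} is surjective. Hence $\cT_L^\vee=\rho^*\Omega$, where, as in \cite{DK93},
\[
0\to A\otimes\cO(-1)\to B\otimes\cO\to\Omega\to0,\qquad A=Q^\vee,\quad B=\one^\perp\subset(\kk^E)^\vee.
\]
The first map is $\alpha\mapsto(\alpha(\xi_e)v_e)_e$. We have $\omega_L\otimes\Sc^{(2,2)}\cT_L=\rho^*\big((\Sym^2\Omega)(-3)\big)$, and the bundle on $\PP^3$ has the resolution
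\[
0\to\bwedge^2A\otimes\cO(-5)\to A\otimes B\otimes\cO(-4)\to\Sym^2B\otimes\cO(-3).
\]
Since $R\rho_*\cO=\cO$, the space $H^1(\omega_L\otimes\Sc^{(2,2)}\cT_L)$ is the kernel of the map $\bwedge^2A\otimes L\to A\otimes B$ induced on $H^3$.

Identify $\bwedge^2A$ with $Q$ and $A$ with $\bwedge^2Q$. An element of $Q\otimes L$ is a family $(\phi_e)$ in $Q$ with $\sum\phi_e\otimes\xi_e=0$, and its image is $(\phi_e\wedge\xi_e)_e$. So the kernel is the space of linear relations among the seven elements $\xi_e^2$ of $\Sym^2Q$. It has dimension $1$ for general $L$, and dimension $2$ if the $\xi_e$ lie on a smooth conic. By Proposition~\ref{prop:compare}, $\dim H^4(\Sc^{(3,2,2)}\cS_L)_\one$ jumps.
\end{proof}

\begin{prop}\label{prop:nearhook}
For each $3\leq r\leq9$, the number $h^1(\cT_L)$ jumps for a matroid of rank $r$ on $12$ elements without loops or coloops. Consequently $\Sc^{(12-r,2,1^{r-2})}$ jumps.
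\end{prop}

\begin{proof}
For $\mu=(2,1^{r-2})$ we have $\omega_L\otimes\Sc^\mu\cT_L=\cT_L$. So the second claim follows from the first by Proposition~\ref{prop:compare} with $\bw=\one$. By Lemma~\ref{lem:tangent}, we need realization schemes whose tangent dimension is not locally constant.

For $r=3$ we use the example of Corey and Luber \cite{CL23}, and include the computation. Its lines with more than two points are
\begin{gather*}
\{1,2,6,8\},\ \{1,3,5,7\},\ \{2,4,5,9\},\ \{3,4,6\},\ \{4,7,8\},\ \{3,8,9\},\\
\{5,6,10\},\ \{2,7,11\},\ \{4,10,11\},\ \{1,9,12\},\ \{3,10,12\},\ \{8,11,12\}.
\end{gather*}
Normalize the first four points and construct the others in order. All lines but the last give the columns of
\[
\left(\begin{array}{cccccccccccc}
1&0&0&1&1&1&y&1-y&1-y&1&xy&1\\
0&1&0&1&0&1&0&1&1&x&2xy-x-y+1&x\\
0&0&1&1&1&0&1&0&1-y&1-x&x&x(1-y)
\end{array}\right).
\]
The minor of $\{8,11,12\}$ is $x(y^2-y+1)(2-y-2x+2xy)$. Its last two factors meet where $y^2-y+1=0$ and $x=(1+y)/2$. Substituting these values shows that there are no collinear triples there beyond those listed. So $\Gr_\M$ is the product of a torus and a reduced curve with a node.

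To raise the rank we use the $\Delta$--$Y$ exchange; see \cite{OSV00}. Let $C$ be a three-element circuit with spanning complement, relabeled as $\{1,2,3\}$. Let $G_1$ be the Grassmannian of $r$-planes inside $\{x_1+x_2+x_3=0\}$, and let $G_2$ be that of $(r+1)$-planes containing $\be_1+\be_2+\be_3$. Taking preimages under
\[
\delta(y)=(y_2-y_3,\ y_3-y_1,\ y_1-y_2,\ y_4,\dots,y_n)
\]
is an isomorphism $G_1\to G_2$. It matches the Pl\"ucker coordinates that are not identically zero, up to sign and repetition. So it carries $\Gr_\M\cap G_1$ onto $\Gr_{\M'}\cap G_2$ for a matroid $\M'$ of rank $r+1$, in which $C$ is a cocircuit.

Over $\Gr_\M$, the relations supported on $C$ form a line bundle with invertible coordinates. The same is true over $\Gr_{\M'}$ for the vectors supported on $C$. Rescaling these coordinates gives
\[
\Gr_\M\simeq(\Gr_\M\cap G_1)\times(\kk^*)^2\simeq(\Gr_{\M'}\cap G_2)\times(\kk^*)^2\simeq\Gr_{\M'}.
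\]
The exchange creates no loops or coloops. Since $\delta$ fixes the coordinates outside $C$, a circuit disjoint from $C$ with spanning complement remains one. We may therefore exchange $\{1,9,12\}$, $\{4,7,8\}$, and $\{5,6,10\}$ in turn, which gives $r=4,5,6$. Duality gives $r=7,8,9$.
\end{proof}

\begin{prop}\label{prop:tworow}
There is a loopless matroid on $20$ elements for which $\dim H^9(\Sc^{(20m-3,3)}\cS_L)_{m\one}$ jumps for every $m\geq1$. In particular, $\Sc^{(17,3)}$ jumps.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to rank three.} Let $L_0\subseteq\kk^{E_0}$ have dimension $3$, with $|E_0|=10$. Put $E=E_0\times\{+,-\}$ and
\[
L=\{(x^+,x^-):x^++x^-\in L_0\}.
\]
Its matroid is obtained from that of $L_0$ by replacing each element with a series pair, and has nullity $7$. The group $G=(\ZZ/2)^{E_0}$ generated by the transpositions of the pairs preserves $L$. Let $\epsilon$ be the character that is $-1$ on each of them.

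Consider the $G$-equivariant spectral sequence of Lemma~\ref{lem:koszul} for $\bw=m\one$ and $\cE_L=\Sym^d\cS_L$, where $d=2$ or $3$. By Lemma~\ref{lem:complex}(2), the orbit of a weight $\bb$ contributes to the $\epsilon$-isotypic part only if the support of $\bb$ meets all ten pairs. But $|\bb|=j+d\leq7+d$. So nothing contributes when $d=2$. When $d=3$, we must have $j=7$, and $\bb$ must be the indicator vector of a transversal of the pairs. The group $G$ permutes the transversals simply transitively, and contracting the complement of one gives $L_0$.

Since $\Sym^a\otimes\Sym^3=\Sc^{(a,3)}\oplus(\Sym^{a+1}\otimes\Sym^2)$, Lemmas~\ref{lem:weights}(1) and \ref{lem:rank3} show that the $\epsilon$-isotypic part of $H^9(\Sc^{(20m-3,3)}\cS_L)_{m\one}$ is
\[
H^2(\det\cQ_{L_0}\otimes\Sym^3\cS_{L_0})_\one\simeq\Psi_{(3)}(L_0)^\vee.
\]
It remains to make the dimension of this space jump.

\emph{Step 2: the family.} Let $x,y,z$ be a basis of $V=L_0^\vee$. For distinct scalars $c_i$ with $i\in\ZZ/4$, take the ten vectors
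\[
x,\quad y,\quad A_i=z+c_i(x+y),\quad B_i=z+c_ix+c_{i+1}y.
\]
Put $\gamma_i=c_{i+1}-c_i$ and $\Delta=\sum\gamma_i^2$. Then $B_i=A_i+\gamma_iy=A_{i+1}-\gamma_ix$. So the sets $\{A_1,\dots,A_4\}$, $\{y,A_i,B_i\}$, and $\{x,A_{i+1},B_i\}$ are collinear. No other triple containing $x$ or $y$ is collinear. Up to sign, the determinants of the remaining triples are
\[
(c_j-c_i)\gamma_k,\qquad(c_i-c_j)(c_{k+1}-c_j)-(c_k-c_j)(c_{i+1}-c_j),\qquad\gamma_i\gamma_{i+2}-\gamma_{i+1}^2,
\]
with $i\neq j$ in the first and $i\neq k$ in the second. These are nonzero quadratic forms on the three-dimensional space $\sum\gamma_i=0$. Each has the shape $\ell_1\ell_2-\ell_3\ell_4$ with rational linear forms $\ell_j$, so it has a nontrivial rational zero. Hence none is a multiple of the irreducible, positive definite form $\Delta$. Thus the irreducible open set of parameters with no further collinearities meets $\{\Delta=0\}$. We work over this open set.

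\emph{Step 3: the computation.} Let $\psi\in\Psi_{(3)}(L_0)$. Its entries vanish on lines with two points. The point $B_i$ lies on exactly two other lines. So its entries are $-\beta_iB_i^3$ on the line through $y$ and $\beta_iB_i^3$ on the line through $x$, for some scalar $\beta_i$. The remaining entries on these two lines are then determined by
\begin{align*}
B_i^3&=A_i^2(A_i+3\gamma_iy)+\gamma_i^2y^2(3A_i+\gamma_iy)\\
&=A_{i+1}^2(A_{i+1}-3\gamma_ix)+\gamma_i^2x^2(3A_{i+1}-\gamma_ix).
\end{align*}
The equation at $A_i$ determines its entry on the four-point line to be
\[
-A_i^2\big((\beta_i-\beta_{i-1})A_i+3\beta_i\gamma_iy+3\beta_{i-1}\gamma_{i-1}x\big).
\]
That line is spanned by $z$ and $x+y$. So these entries lie in the required spaces exactly when $\beta_i\gamma_i$ equals a constant $\beta$.

We have $\sum\gamma_i=0$ and $\sum\gamma_ic_{i+1}=-\sum\gamma_ic_i=\Delta/2$. The sums of the entries at $y$ and at $x$ are therefore
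\[
-\tfrac12\beta\Delta\,y^2(3x+y)\quad\text{and}\quad-\tfrac12\beta\Delta\,x^2(x+3y).
\]
The equation for the four-point line follows from all the others, by summing every entry in two ways. Hence $\Psi_{(3)}(L_0)$ has dimension $1$ if $\Delta=0$, and is zero otherwise.
\end{proof}

This proves Theorem~\ref{thm:main}(2). To see which partitions remain, suppose that $\lambda_1\geq3$ and $\lambda_2\geq2$, and that $\lambda$ contains none of $(3,2,2)$, $(3,3,1)$, and $(4,4)$. Then $\lambda$ is $(a,2)$, $(a,3)$, or $(a,2,1^l)$ with $l\geq1$. A partition of the last kind of size at least $12$ contains one of those in Proposition~\ref{prop:nearhook}. The final assertion of Theorem~\ref{thm:main} follows.

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Parts (2) and (3) follow from Theorem~\ref{thm:main}(1), Pieri's rule, and the jumps above. For (3), note that $\Sc^{(4,4)}$ is a summand of $\Sym^4\otimes\Sym^4$. Also $\Sc^{(3,2,2)}$ is a summand of $\bwedge^3\otimes\bwedge^3\otimes\bwedge^1$, whose last factor is both an exterior and a symmetric power.

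In characteristic zero, (1) follows from Theorem~\ref{thm:formula}. In characteristic $p>0$, let $m\geq3$ be a power of $p$. Take $\M=U_{2,m+1}$, $a=(m+1)^2$, and $\bw=(m+1)\one$. Let $\ell_e$ span $L/e$. By \eqref{eq:top} and \eqref{eq:NF},
\[
H^m(\Sym^a\cS_L)_\bw\simeq\Sym^aL/J,\qquad J=\sum_e\ell_e^{\,m^2+m}\Sym^{m+1}L.
\]
Let $x,y$ be a basis of $L$. For general $L$, the powers $\ell_e^{\,m^2+m}$ have the same span as the four monomials of degree $0$, $m$, $m^2$, and $m^2+m$ in $y$. Then $\dim J=4m+4$. If the $\ell_e$ are the points of $\PP^1(\mathbb F_m)$, the two middle coefficients of each power agree. Then $\dim J\leq3(m+2)<4m+4$. So $\Sym^a$ jumps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wonderful}]
Take $\bw=m\one$ with $m$ large. By Proposition~\ref{prop:compare}, the numbers $h^i(\omega_L\otimes\Sc^\mu\cT_L)$ are weight multiplicities for $\Sc^{(a,\mu)}\cS_L$, and so are upper semicontinuous. For $\mu=(1^b)$ and $\mu=(2)$, the proof of Theorem~\ref{thm:main}(1) shows that $\M$ determines these multiplicities.

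Every other $\mu$ contains $(2,1)$ or $(3)$. For $\mu=(2,1)$ there is a jump by Proposition~\ref{prop:nearhook} with $r=3$. For $\mu=(3)$ there is one by Propositions~\ref{prop:tworow} and \ref{prop:compare}. Finally, \eqref{eq:loop} gives $W_{L\oplus\kk}=f^{-1}(W_L)$ and $\cT_{L\oplus\kk}\simeq f^*(\cT_L\oplus\cO)$. So a jump persists when a box is added to $\mu$, as before.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{ques}\label{ques:left}
Which of the following $33$ partitions give matroidal functors?
\begin{itemize}
\item The $13$ partitions $(a,3)$ with $4\leq a\leq16$.
\item The $20$ partitions $(a,2,1^l)$ with $a\geq3$, $l\geq1$, and size between $7$ and $11$.
\end{itemize}
\end{ques}

By Proposition~\ref{prop:compare} and Lemma~\ref{lem:tangent}, a positive answer for $(a,2,1^l)$ would force every reduced realization scheme of rank $l+2$ and nullity $a$, without loops or coloops, to be smooth. For $(8,2,1)$, the proof of that smoothness in \cite{CL23} uses a computer enumeration.

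Products involving both tautological bundles behave differently. Liu's theorem shows that $\M$ determines the cohomologies of $\bwedge^a\cS_L\otimes\bwedge^b\cQ_L$. The proof of Proposition~\ref{prop:tworow} shows that it does not determine those of $\Sym^3\cS_L\otimes\bwedge^7\cQ_L$.

\begin{ques}
In characteristic zero, does $\M$ determine the cohomologies of $\bwedge^a\cS_L\otimes\Sym^b\cQ_L$?
\end{ques}

\end{document}
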